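\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypotheses}[theorem]{Hypotheses}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}
\title[Composition theorems for skew Schur functions]
{Short proofs of the composition theorems for skew Schur functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E05}
\keywords{Symmetric function, skew Schur function, ribbon Schur function}

\begin{abstract}
Elementary proofs are given of the two theorems of Reiner, Shaw and van Willigenburg
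that produce equal skew Schur functions by composition and by amalgamated composition
with ribbons. Neither the Hamel--Goulden determinant nor the classification of equal
ribbon Schur functions is assumed. A short proof of that classification is obtained
as well.
\end{abstract}

\maketitle

\section{Introduction}

Different skew diagrams can have the same skew Schur function, and each such
coincidence is a family of equalities among Littlewood--Richardson coefficients.
Write $D\sim D'$, and call $D$ and $D'$ \emph{skew-equivalent}, when $s_D=s_{D'}$.
Billera, Thomas and van Willigenburg \cite{BTW} determined this relation on ribbons
in terms of a composition operation. Reiner, Shaw and van Willigenburg \cite{RSW}
carried the operation beyond ribbons. Their two main results,
\cite[Theorems 7.6 and 7.22]{RSW}, are the following, in which $*$ is rotation by a
half turn.

\begin{theorem*}[Theorem~\ref{composition}]
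Let $\alpha\sim\alpha'$ be ribbons and let $D\sim D'$ be skew diagrams. Then
$$
\begin{aligned}
\text{\rm(i)}\ \ &\alpha\circ D\sim\alpha'\circ D, &\qquad
\text{\rm(ii)}\ \ &D\circ\alpha\sim D'\circ\alpha,\\
\text{\rm(iii)}\ \ &D\circ\alpha\sim D\circ\alpha', &
\text{\rm(iv)}\ \ &\alpha\circ D\sim\alpha\circ D^*.
\end{aligned}
$$
\end{theorem*}

\begin{theorem*}[Theorem~\ref{amalgamated}]
For ribbons $\alpha\sim\alpha'$, and $D,\omega$ as in Hypotheses~\ref{hyp},
$$
\alpha'\circ_\omega D\ \sim\ \alpha\circ_\omega D\ \sim\ \alpha\circ_{\omega^*}D^*.
$$
\end{theorem*}

The original proofs use a presentation of the ring of symmetric functions by ribbons,
the Hamel--Goulden theorem \cite{HG}, and Laplace expansions of Hamel--Goulden
determinants. For (iii) they also use the difficult direction of the classification
of ribbons, proved in \cite[\S\S4--5]{BTW}. McNamara and van Willigenburg \cite{MW}
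treat a more general composition by applying Sylvester's identity to Hamel--Goulden
matrices. There are also Hopf-algebraic proofs of sufficient conditions, by Yeats
\cite{Yeats} and by Olson-Harris \cite{OH}; see \cite[\S1]{JL} for an account of the
latter. Sufficient conditions alone do not give (iii), where one has to draw
information out of the hypothesis $\alpha\sim\alpha'$, and we know of no earlier proof
of (iii) that avoids \cite[\S\S4--5]{BTW}.

Our aim is to prove both theorems in full from textbook facts.
Sections~\ref{diagrams} and~\ref{schur} collect the definitions and those facts.
Section~\ref{sufficient} proves the two theorems, using one block elimination in a
Jacobi--Trudi matrix and one exchange of entries between two tableaux. Only (iii)
needs more, namely the following statement.

\begin{theorem*}[Theorem~\ref{factor}]
If $\alpha\sim\alpha'$ are ribbons and $\alpha'\notin\{\alpha,\alpha^*\}$, then there
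are ribbons $\delta\sim\delta'$ and $\epsilon$, with $|\epsilon|>1$, such that
$\alpha=\delta\circ\epsilon$ and $\delta'\circ\epsilon\in\{\alpha',(\alpha')^*\}$.
\end{theorem*}

This is a form of the difficult direction in \cite{BTW}, and a reader who is willing
to quote it, as \cite{RSW} does, can stop after Section~\ref{sufficient}. We prove it
in Section~\ref{necessary}. The main idea there is to differentiate
$s_\alpha=s_{\alpha'}$, which turns it into an equality between two quotients of
generating functions; the size of $\epsilon$ is then read off from the degrees that
occur in the quotient. Section~\ref{classification} deduces the classification of
ribbons. The separate results of \cite{RSW} on ribbon staircases and on overlaps are
not considered here.

\tableofcontents

\section{Diagrams}\label{diagrams}

The definitions in this section are those of \cite{RSW}. Skew diagrams $\lambda/\mu$
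are nonempty, drawn in English notation, and considered up to translation and deletion
of empty rows and columns. The cell in row $r$ and column $c$ lies on \emph{diagonal}
$c-r$.

A \emph{ribbon} $\alpha$ of size $|\alpha|=n$ is a sequence of $n$ cells in which each
\emph{step} $k$, from the $k$th cell to the next, goes one unit north or east. Let
$S(\alpha)\subseteq\{1,\dots,n-1\}$ be the set of north steps. We also write
$\alpha=(\alpha_1,\dots,\alpha_\ell)$, listing the row lengths from the bottom, and
put $\ell(\alpha)=\ell$. A connected skew diagram is the same thing as the region
bounded by two ribbons with the same end cells, one weakly northwest of the other.

\subsection{Composition}

Given skew diagrams $E$ and $F$, form $E\odot F$ by putting the southwest corner cell
of $F$ just east of the northeast corner cell of $E$. Form $E\cdot F$ by putting it
just north instead. With $D^{\odot r}=D\odot\cdots\odot D$ ($r$ copies), set
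$$
\alpha\circ D=D^{\odot\alpha_1}\cdot D^{\odot\alpha_2}\cdot\ldots\cdot D^{\odot\alpha_\ell}.
$$
For a ribbon $\beta$, the diagram $D\circ\beta$ has one copy of $\beta$ for each cell
of $D$. The copies for two neighbours in a row form $\beta\odot\beta$, from left to
right, and those for two neighbours in a column form $\beta\cdot\beta$, from bottom to
top. Different components of $D$ give different components. For connected $D$, the
result is the skew diagram whose two bounding ribbons are those of $D$ composed with
$\beta$.

The two operations agree on ribbons. If $|\epsilon|=d$, then
\begin{equation}\label{steps}
S(\delta\circ\epsilon)=d\,S(\delta)\ \cup\
\{k:\ 0<k<d|\delta|,\ (k\bmod d)\in S(\epsilon)\}.
\end{equation}

\subsection{Amalgamation}

A ribbon $\omega$ of size $m$ \emph{protrudes from the top} of $E$ if the last $m+1$
diagonals of $E$ form a ribbon and the last $m$ form $\omega$. It \emph{protrudes from
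the bottom} if the same holds for the first diagonals.

Suppose that $\omega$ protrudes from the top of $E$ and from the bottom of $F$.
Superimposing the two copies of $\omega$ gives the \emph{amalgamation}
$E\amalg_\omega F$. Moving $F$ from that position one cell northwest gives the
\emph{inner projection}, and moving it one cell southeast gives the \emph{outer
projection}. At most one projection is a skew diagram. If one is, we call it
$E\cdot_\omega F$ and say that $E\cdot_\omega F$ is \emph{defined}.

\begin{hypotheses}\label{hyp}
The skew diagram $D$ is connected, the ribbon $\omega$ protrudes from its top and its
bottom, $D\cdot_\omega D$ is defined, and some diagonal of $D$ meets neither copy of
$\omega$.
\end{hypotheses}

Under these hypotheses, let $D^{\amalg_\omega r}$ be the amalgamation of $r$ copies of
$D$, and set
$$
\alpha\circ_\omega D=
D^{\amalg_\omega\alpha_1}\cdot_\omega\ldots\cdot_\omega D^{\amalg_\omega\alpha_\ell}.
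$$
This is a connected skew diagram: being bounded by two ribbons can be tested on pairs
of consecutive diagonals, and each such pair meets at most two copies of $D$.

\section{Skew Schur functions}\label{schur}

A \emph{tableau} is a filling of a skew diagram by positive integers, weakly
increasing along rows and strictly increasing down columns, and $s_D$ is the sum of the
weights $\prod_{z\in D}x_{T(z)}$ of the tableaux $T$ of shape $D$. It is the product of
the skew Schur functions of the components of $D$. We use the following facts from
\cite[Chapter 7]{Stanley}.
\begin{itemize}
\item The ring $\Lambda$ of symmetric functions is the polynomial ring
$\ZZ[h_1,h_2,\dots]$, where $h_r$ is the Schur function of a row of $r$ cells. Put
$h_0=1$, and $h_r=0$ for $r<0$.
\item One has $s_{D^*}=s_D$, and there is an automorphism of $\Lambda$ taking each
$s_D$ to the skew Schur function of the transpose $D^t$.
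\item (Jacobi--Trudi) For connected $D$, let $I(D)$ be the set of $i$ such that a row
of $D$ starts on diagonal $i+1$, and $J(D)$ the set of $j$ such that a row ends on
diagonal $j$. With both sets in increasing order,
\begin{equation}\label{JT}
s_D=\det(h_{j-i})_{i\in I(D),\,j\in J(D)}.
\end{equation}
\end{itemize}

Comparing the corner entries of two tableaux gives the classical identity
\begin{equation}\label{product}
s_Es_F=s_{E\cdot F}+s_{E\odot F}.
\end{equation}
For $\ell(\alpha)>1$ put $\bar\alpha=(\alpha_2,\dots,\alpha_\ell)$ and
$\hat\alpha=(\alpha_1+\alpha_2,\alpha_3,\dots,\alpha_\ell)$. Then \eqref{product} gives
\begin{equation}\label{recursion}
s_\alpha=h_{\alpha_1}s_{\bar\alpha}-s_{\hat\alpha},
\end{equation}
and by induction MacMahon's formula, in which $n=|\alpha|$:
\begin{equation}\label{macmahon}
s_\alpha=\sum_{\{z_1<\dots<z_r\}\subseteq S(\alpha)}
(-1)^{|S(\alpha)|-r}\,h_{z_1}h_{z_2-z_1}\cdots h_{n-z_r}.
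\end{equation}
In particular $s_\alpha$ determines $\ell(\alpha)$, as the largest number of factors
in one of its monomials in the $h_r$.

\section{Sufficient conditions}\label{sufficient}

As in \cite{RSW}, we show that each operation on diagrams acts on skew Schur functions
as a substitution. The resulting formulas are theirs
\cite[Corollary 7.4, Proposition 7.5, Theorem 7.20]{RSW}; only the derivations differ.

\subsection{Composition with ribbons}

\begin{definition}
For a skew diagram $D$, let $\phi_D:\Lambda\to\Lambda$ be the ring homomorphism with
$\phi_D(h_r)=s_{D^{\odot r}}$ for $r\ge1$.
\end{definition}

Since $(D^*)^{\odot r}=(D^{\odot r})^*$, we have $\phi_{D^*}=\phi_D$.

\begin{proposition}\label{substitution}
For all ribbons $\alpha,\beta$ and skew diagrams $D$,
$$
s_{\alpha\circ D}=\phi_D(s_\alpha)\qquad\text{and}\qquad s_{D\circ\beta}=\phi_\beta(s_D).
$$
\end{proposition}

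\begin{proof}
By \eqref{product},
$s_{\alpha\circ D}=\phi_D(h_{\alpha_1})s_{\bar\alpha\circ D}-s_{\hat\alpha\circ D}$.
So the first formula follows from \eqref{recursion} by induction on $\ell(\alpha)$.

For the second we may take $D$ connected, on diagonals $1,\dots,N$. Write $I=I(D)$,
$J=J(D)$, $n=|\beta|$, $\sigma=|S(\beta)|$ and $Z=S(\beta^{\odot N})$. Place
$D\circ\beta$ on diagonals $1,\dots,nN$ and look at its diagonals $k$ and $k+1$.
If $k=nc$, together they are a translate of diagonals $c$ and $c+1$ of $D$. If
$k\in Z$, the second is the first moved one unit north, so a row ends on the first and
a row starts on the second. In all other cases the second is the first moved one unit
east, and neither happens. Hence
$$
I(D\circ\beta)=nI\cup Z,\qquad J(D\circ\beta)=nJ\cup Z.
$$

Let $H=(h_{j-i})_{i,j\in\ZZ}$. The matrix \eqref{JT} for $D\circ\beta$ contains the
block $H_{Z,Z}=1+U$ with $U$ strictly upper triangular. This block has determinant $1$
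and inverse $1-U+U^2-\cdots$. Eliminating it leaves the Schur complement, whose entry
for $(i,j)\in I\times J$ is
$$
h_{nj-ni}-H_{ni,Z}H_{Z,Z}^{-1}H_{Z,nj}
=\sum(-1)^r h_{z_1-ni}h_{z_2-z_1}\cdots h_{nj-z_r},
$$
summed over all sets $\{z_1<\dots<z_r\}$ of elements $z\in Z$ with $ni<z<nj$. This
equals $(-1)^{\sigma(j-i)}\phi_\beta(h_{j-i})$, by \eqref{macmahon} if $i<j$ and
trivially otherwise. Exactly $\sigma i$ elements of $Z$ are less than $ni$, so moving
the rows $nI$ and columns $nJ$ in front of $Z$ has sign
$\prod_{i\in I}(-1)^{\sigma i}\prod_{j\in J}(-1)^{\sigma j}$. This cancels the signs of
the entries, and $s_{D\circ\beta}=\det(\phi_\beta(h_{j-i}))_{i\in I,j\in J}=\phi_\beta(s_D)$.
\end{proof}

\begin{remark}
The second formula is a case of the Hamel--Goulden determinant. Deriving such
determinants from \eqref{JT} by linear algebra goes back to Lascoux and Pragacz
\cite{LP}; see also \cite{CYY,KY}.
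\end{remark}

For ribbons $\delta,\epsilon$ we have
$(\delta\circ\epsilon)^{\odot r}=\delta^{\odot r}\circ\epsilon$, so the proposition gives
\begin{equation}\label{chain}
\phi_{\delta\circ\epsilon}=\phi_\epsilon\,\phi_\delta .
\end{equation}

\begin{theorem}\label{composition}
Let $\alpha\sim\alpha'$ be ribbons and let $D\sim D'$ be skew diagrams. Then
$$
\begin{aligned}
\text{\rm(i)}\ \ &\alpha\circ D\sim\alpha'\circ D, &\qquad
\text{\rm(ii)}\ \ &D\circ\alpha\sim D'\circ\alpha,\\
\text{\rm(iii)}\ \ &D\circ\alpha\sim D\circ\alpha', &
\text{\rm(iv)}\ \ &\alpha\circ D\sim\alpha\circ D^*.
\end{aligned}
$$
\end{theorem}

\begin{proof}
Parts (i), (ii) and (iv) are immediate from Proposition~\ref{substitution} and
$\phi_{D^*}=\phi_D$. For (iii) it is enough to show $\phi_\alpha=\phi_{\alpha'}$, which
we do by induction on $|\alpha|$. This is clear if $\alpha'\in\{\alpha,\alpha^*\}$.
Otherwise take $\delta,\delta',\epsilon$ from Theorem~\ref{factor}, whose proof does
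not use the present section. Since $|\delta|<|\alpha|$, \eqref{chain} gives
$\phi_\alpha=\phi_\epsilon\phi_\delta=\phi_\epsilon\phi_{\delta'}=\phi_{\alpha'}$.
\end{proof}

\subsection{Amalgamated composition}

Here all that is needed is an analogue of \eqref{product}.

\begin{proposition}\label{threeterm}
If $\omega$ protrudes from the top of $E$ and the bottom of $F$, and $E\cdot_\omega F$
is defined, then
$$
s_Es_F=s_{E\cdot_\omega F}+s_{E\amalg_\omega F}\,s_\omega .
$$
\end{proposition}

\begin{proof}
Transposition turns the outer projection for $(E,F)$ into the inner projection for
$(F^t,E^t)$, so assume that $E\cdot_\omega F$ is inner. Let the copies of $\omega$
occupy diagonals $1,\dots,m$. In the skew diagram $E\cdot_\omega F$, the two cells on
diagonal $1$ belong to a $2\times2$ square, as do the two on diagonal $m$. So the step
of $E$ from diagonal $0$ to $1$ and the step of $F$ from $m$ to $m+1$ both go east.
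Call these steps $0$ and $m$; steps $1,\dots,m-1$ are those of $\omega$.

Consider pairs of tableaux of shapes $(E,F)$, and pairs of shapes
$(E\amalg_\omega F,\omega)$. For either kind, let $a_k$ and $b_k$ be the entries of the
first and second tableau on diagonal $k$, for $0\le k\le m+1$. A missing entry counts
as $-\infty$ on diagonal $0$ and as $+\infty$ on diagonal $m+1$. Both sequences weakly
increase at east steps and strictly decrease at north steps. Call $k\in\{0,\dots,m\}$
a \emph{switch} if this remains true when the two tableaux exchange everything beyond
diagonal $k$. Such an exchange turns a pair of one kind into a pair of the other,
with the same weight and the same switches. Exchanging at the first switch is thus a
bijection between the pairs of the two kinds that have a switch.

Suppose $b_k<a_k$. At an east step $b_k\le a_{k+1}$ is then automatic, and at a north
step $a_k>b_{k+1}$ is. So $k$ fails to be a switch exactly when
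\begin{equation}\label{noswitch}
b_{k+1}<a_k\ \text{ (east step)},\qquad b_k\le a_{k+1}\ \text{ (north step)},
\end{equation}
and in both cases $b_{k+1}<a_{k+1}$ follows. Since $b_0=-\infty<a_0$, a pair has no
switch if and only if \eqref{noswitch} holds for all $k$. This is impossible for the
second kind, where $b_{m+1}=+\infty$. For the first kind, \eqref{noswitch} lists
exactly the tableau conditions between adjacent cells of $E$ and $F$ in
$E\cdot_\omega F$: there $b_{k+1}$ is just above $a_k$ at an east step, and $b_k$ is
just left of $a_{k+1}$ at a north step. So the unmatched pairs are the tableaux of
shape $E\cdot_\omega F$.
\end{proof}

\begin{remark}
The exchange is the tail swap of Lindstr\"om and Gessel--Viennot \cite{GV}, which also
underlies \cite{HG}, applied to only two sequences. For the particular $E,F$ used
below, the identity is what the Laplace expansions in \cite{RSW} establish.
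\end{remark}

\begin{theorem}\label{amalgamated}
For ribbons $\alpha\sim\alpha'$, and $D,\omega$ as in Hypotheses~\ref{hyp},
$$
\alpha'\circ_\omega D\ \sim\ \alpha\circ_\omega D\ \sim\ \alpha\circ_{\omega^*}D^*.
$$
\end{theorem}

\begin{proof}
Let $\psi:\Lambda\to\Lambda[s_\omega^{-1}]$ be the ring homomorphism with
$\psi(h_r)=s_{D^{\amalg_\omega r}}/s_\omega$ for $r\ge1$. We claim that
\begin{equation}\label{psi}
s_{\alpha\circ_\omega D}=s_\omega^{\ell(\alpha)}\,\psi(s_\alpha).
\end{equation}
This is clear for $\ell(\alpha)=1$. Otherwise put $E=D^{\amalg_\omega\alpha_1}$ and
$F=\bar\alpha\circ_\omega D$. As $D$ has more than $2|\omega|$ diagonals, the last
$|\omega|+1$ diagonals of $E$ meet only one copy of $D$, and so do the first
$|\omega|+1$ of $F$. Hence Proposition~\ref{threeterm} applies and gives
$$
s_{\alpha\circ_\omega D}
=s_\omega\bigl(\psi(h_{\alpha_1})\,s_{\bar\alpha\circ_\omega D}-s_{\hat\alpha\circ_\omega D}\bigr).
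$$
Now \eqref{psi} follows from \eqref{recursion} by induction.

The right side of \eqref{psi} depends on $\alpha$ only through $s_\alpha$, which proves
the first equivalence. Rotating $D$ and $\omega$ preserves Hypotheses~\ref{hyp} and
changes neither $s_\omega$ nor $\psi$, which proves the second.
\end{proof}

\section{A necessary condition for ribbons}\label{necessary}

By \eqref{steps}, a common right factor of size $d$ exists when $S(\alpha)$ and
$S(\alpha')$ agree and are $d$-periodic away from the multiples of $d$. The plan of
extracting such periodicity from the coefficients in \eqref{macmahon} is that of
\cite{BTW}. We carry it out with a generating function.

\subsection{A quotient of generating functions}

Put $t_k=-h_k$. We work with formal series in $t_1,t_2,\dots$, graded by $\deg t_k=k$,
and write $X_k$ for the part of a series $X$ of degree $k$. For
$f:\{1,2,\dots\}\to\{0,1\}$ and $k\ge1$ define
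\begin{gather*}
u_k(f)=\sum_{r\ge0}\ \sum_{0<z_1<\dots<z_r<k}
f(z_1)\cdots f(z_r)\,t_{z_1}t_{z_2-z_1}\cdots t_{k-z_r},\\
A_f=1+\sum_{k\ge1}f(k)u_k(f).
\end{gather*}
Each $u_k(f)$ is $t_k$ plus a polynomial in earlier variables, so
$u_1(f),u_2(f),\dots$ are algebraically independent.

\begin{lemma}\label{series}
Let $f,f',g,g'$ be any four such functions.
\begin{enumerate}
\item[(a)] The series $R=A_f/A_{f'}$ satisfies $R_0=1$ and, for $k\ge1$,
\begin{equation}\label{R}
R_k=\sum_{0\le j<k}\bigl(f(k)-f'(k-j)\bigr)R_j\,u_{k-j}(f').
\end{equation}
\item[(b)] Suppose that $f+g=f'+g'$ at $x$, $y$ and $x+y$, and that $t_xt_y$ has the
same coefficient in $A_fA_g$ and $A_{f'}A_{g'}$. Then $p=f'-g$ and $q=f-f'$ satisfy
\begin{equation}\label{triangle}
\begin{split}
\bigl(p(x)+p(y)\bigr)q(x+y)&+\bigl(q(x)+q(y)\bigr)p(x+y)\\
&=p(x)q(y)+p(y)q(x).
\end{split}
\end{equation}
\end{enumerate}
\end{lemma}

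\begin{proof}
Splitting off the last factor of each term shows that $\sum_k u_k(f)=A_f\sum_k t_k$.
Hence $u_k(f)=\sum_{j<k}R_ju_{k-j}(f')$. On the other hand, $A_f=RA_{f'}$ gives
$f(k)u_k(f)=R_k+\sum_{j<k}f'(k-j)R_ju_{k-j}(f')$. Together these prove (a).

The coefficient of $t_xt_y$ in $A_fA_g$, doubled if $x=y$, is
$$
\bigl(f(x)+f(y)\bigr)f(x+y)+\bigl(g(x)+g(y)\bigr)g(x+y)+f(x)g(y)+f(y)g(x).
$$
For (b), subtract the same expression for $f',g'$ and substitute $f=g+p+q$, $f'=g+p$,
$g'=g+q$.
\end{proof}

For the rest of this section fix ribbons $\alpha\sim\alpha'$ of size $n$ with
$\alpha'\notin\{\alpha,\alpha^*\}$. Let $f,f',g,g'$ be the indicator functions of
$S(\alpha)$, $S(\alpha')$, $S(\alpha^*)$, $S((\alpha')^*)$, so that $g(k)=f(n-k)$ and
$g'(k)=f'(n-k)$ for $0<k<n$. By \eqref{macmahon}, $u_n(f)=\pm s_\alpha$, and comparing
coefficients of $t_n$ we get $u_n(f)=u_n(f')$.

Delete a factor $t_k$ from a term of $u_n(f)$. The factors before it form a term of
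$A_f$, and those after it, read backwards, form a term of $A_g$. That is,
$\partial u_n(f)/\partial t_k=(A_fA_g)_{n-k}$ for $1\le k\le n$. Therefore
\begin{equation}\label{key}
A_fA_g=A_{f'}A_{g'}\quad\text{and}\quad R:=A_f/A_{f'}=A_{g'}/A_g
\qquad\text{in degrees less than }n.
\end{equation}
In particular, for $k<n$, \eqref{R} also holds with $(g',g)$ in place of $(f,f')$.

The coefficients of the $t_k$ in \eqref{key} give $f+g=f'+g'$. For $0<k<n$ we may thus put
$$
p(k)=f'(k)-g(k)=f(k)-g'(k),\qquad q(k)=f(k)-f'(k)=g'(k)-g(k).
$$
Extend $p$ and $q$ to $n$-periodic functions on $\ZZ$ with $p(0)=q(0)=0$. Both are odd,
and neither is identically zero. Their supports are disjoint, since $p+q=f-g$ and
$p-q=f'-g'$ never equal $\pm2$. Set
$$
C=\{x:p(x)=1\},\qquad B=\{y:q(y)\ne0\}=-B.
$$
Reversing $\alpha'$ interchanges $p$ and $q$. So we may assume that some $a\in C$ is
smaller in absolute value than every element of $B$. Let $b$ be the least positive
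element of $B$. Then $b<n/2$, because $q(n-b)=-q(b)$. Finally, $t_k$ has coefficient
$q(k)$ in \eqref{R}, so $R_k\neq0$ for all $k\in B$ with $0<k<n$.

\begin{example}
Let $\alpha=(1,2)\circ(1,2)$ and $\alpha'=(2,1)\circ(1,2)$. Then $n=9$,
$S(\alpha)=\{1,3,4,7\}$ and $S(\alpha')=\{1,4,6,7\}$. Here $C=1+3\ZZ$ and
$B=\pm3+9\ZZ$, so that $a=1$ and $b=3$.
\end{example}

\subsection{A common divisor}

The next lemma uses only \eqref{triangle}. Its proof is modelled on the forcing
arguments in Gallai's theory of transitive orientations \cite{Gallai}.

\begin{lemma}\label{divisor}
The elements of $B$ have a common divisor $d>1$ such that, for every $k\notin d\ZZ$,
\begin{enumerate}
\item[(a)] $p(k+d)=p(k)$, and
\item[(b)] there is $x\notin d\ZZ$ with $p(x)=1$ and $p(x+k)\ne1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By oddness, \eqref{triangle} says that $\sum_{r\ne s}p(x_r)q(x_s)=0$ for positive
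$x_1,x_2,x_3$ with sum $n$. Negating all three, we see that this holds for any three
nonzero residues modulo $n$ with sum zero. Apply it to $x,y,-x-y$, where $p(x)\ne0$
and $q(y)\ne0$. It becomes $p(x)q(y)=p(x)q(x+y)+p(x+y)q(y)$. Since the supports are
disjoint,
\begin{equation}\label{absorb}
p(x+y)=p(x)\quad\text{or}\quad q(x+y)=q(y).
\end{equation}
This has three consequences.
\begin{enumerate}
\item $C+B\subseteq C\cup B$.
\item $C+C$ does not meet $B$. (If $x,x'\in C$ and $x+x'\in B$, then \eqref{absorb}
fails for $-x$ and $x+x'$.)
\item If $y,y'\in B$ and $y+y'\in C$, then $q(y')=-q(y)$. (Apply \eqref{absorb} to
$y+y'$ and $-y$.)
\end{enumerate}

First, $a\notin B+B$. Otherwise there is $y$ with $y,y+a\in B$. By the choice of $a$,
the periodic set $B$ does not contain all of $y+a\ZZ$, so we can choose $y$ with
$y-a\notin B$. Then $a-y\in C$ by (1). If $ka$ and $ka-y$ lie in $C$, then by (1) and
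(2) so do, in turn,
$$
ka+a=(ka-y)+(y+a)\qquad\text{and}\qquad (ka-y)+a=(k+1)a+(-y).
$$
By induction $na\in C$, contrary to $p(na)=0$.

Next, $C\setminus(B+B)$ is closed under adding elements of $B$. Indeed, if $x$ lies in
it, then $x+B\subseteq C$ by (1). If we had $x+y=y'+y''$ with $y,y',y''\in B$, then the
sum of any two of $y',y'',-y$ would lie in $x+B$. By (3) the three signs
$q(y'),q(y''),q(-y)$ would be pairwise opposite, which is absurd.

So $a+\langle B\rangle\subseteq C$, where $\langle B\rangle$ is the group generated by
$B$. As $0\notin C$, the set $C_0=C\setminus\langle B\rangle$ contains $a$. The
integers $k$ with $C_0+k\subseteq C_0$ are closed under addition, and by (1) they
include $\langle B\rangle\supseteq n\ZZ$. Hence they form a group $d\ZZ$. This group
misses $C_0$, because $0\notin C_0$. Thus $d>1$ and $C_0=C\setminus d\ZZ$. Now (a)
holds because $p$ is odd, and (b) holds by the definition of $d$.
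\end{proof}

\subsection{Periods}

Let $d\ge1$ be any common divisor of the elements of $B$. Then $d$ divides $n$, and
$f=f'$ and $g=g'$ outside $d\ZZ$.

\begin{definition}
A multiple $j\ge0$ of $d$ is a \emph{$d$-period} if $f(k+j)=f(k)$ whenever $0<k<n-j$
and $k\notin d\ZZ$. By reflection, one may equally well use $g$ here. Let
$\pi(d)\le n$ be the least positive $d$-period.
\end{definition}

We need two observations. The first is the easy form of the theorem of Fine and Wilf
\cite{FW}.
\begin{enumerate}
\item[(P1)] Every $d$-period $j\le n-\pi(d)$ is a multiple of $\pi=\pi(d)$. Indeed, if
$j\ge\pi$ then $j-\pi$ is again a $d$-period: compare $f(k)$ with $f(k+j-\pi)$ by way
of $k-\pi$ if $k>\pi$, and by way of $k+j$ if $k<\pi$.
\item[(P2)] If $N<n$ and $R_j=0$ for all $j\le N$ outside $d\ZZ$, then $R_0,\dots,R_N$
are polynomials in $u_d(f'),u_{2d}(f'),\dots$, and also in $u_d(g),u_{2d}(g),\dots$.
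This follows from \eqref{R} by induction.
\end{enumerate}

\begin{definition}
An integer $e$ is \emph{good} if $1<e\le b$ and $e$ divides every $j\le n-e$ with
$R_j\ne0$.
\end{definition}

\begin{lemma}\label{good}
If $d$ is as in Lemma~\ref{divisor}, then $\pi=\pi(d)$ is good.
\end{lemma}

\begin{proof}
If every $i<n$ with $R_i\neq0$ is a $d$-period, then $\pi\le b$ and (P1) finishes the
proof. Otherwise let $i$ be the least exception. For the same reason it suffices to
show that $i>b$ and $i>n-\pi$.

For $k<n$ outside $d\ZZ$, the terms with $j<i$ vanish in both forms of \eqref{R},
since either $R_j=0$ or $j$ is a $d$-period. In particular $d$ divides $i$. By (P2),
$R_i$ is a nonzero polynomial in $u_d(f'),u_{2d}(f'),\dots$. These remain algebraically
independent when the $t_k$ with $k\notin d\ZZ$ are set to zero. So some monomial $M$ in
$t_d,t_{2d},\dots$ has a coefficient $c\ne0$ in $R_i$. Put
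$$
F(k)=f(i+k),\qquad G(k)=g'(i+k),\qquad w=F-f'.
$$

\emph{Claim: if $x,y>0$, $x+y<n-i$ and $x,y,x+y\notin d\ZZ$, then \eqref{triangle}
holds with $w$ in place of $q$.}

Compute modulo the ideal of series in which no divisor of $Mt_xt_y$ occurs. A divisor
of $Mt_xt_y$ with degree in $d\ZZ$ divides $M$. So $R_i\equiv cM$, and everything of
degree $i+d,i+2d,\dots$ is $\equiv0$. By induction on $k<n-i$,
$$
R_{i+k}\equiv R_i\,(A_F/A_{f'})_k .
$$
Indeed, this is trivial for $k=0$, and both sides vanish for other $k\in d\ZZ$. For
$k\notin d\ZZ$, \eqref{R} reads
$R_{i+k}=\sum_{0\le j<k}(F(k)-f'(k-j))R_{i+j}u_{k-j}(f')$, which is the recursion for
$A_F/A_{f'}$. In the same way $R_{i+k}\equiv R_i\,(A_G/A_g)_k$. As $Mt_xt_y$ has degree
less than $n$, clearing denominators gives $cM(A_FA_g-A_{f'}A_G)\equiv0$. So $t_xt_y$
has the same coefficient in $A_FA_g$ and $A_{f'}A_G$. Moreover $F-G=p=f'-g$ at
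$x,y,x+y$, by Lemma~\ref{divisor}(a). The claim follows from Lemma~\ref{series}(b).

For $0<k<n-i$ outside $d\ZZ$ we have $w(k)=f(i+k)-f(k)$. This vanishes if $p(k)\ne0$,
because $p(i+k)=p(k)$ and a nonzero value of $p=f-g'$ determines that of $f$. Since $i$
is not a $d$-period, some $k_0$ in this range has $w(k_0)\ne0$, and so $p(k_0)=0$. By
Lemma~\ref{divisor} there is $l$ with $0\le l<d$ such that
$$
l-k_0\notin d\ZZ,\qquad p(l-k_0)=1,\qquad p(l)\ne1.
$$
Here $l\neq0$ since $p(-k_0)=0$, and $l<n-i$ since $d$ divides $n-i$. Now let
$k\equiv k_0\pmod d$ with $0<k<n-i$, so that $p(k)=0$, $p(l-k)=1$ and $w(|l-k|)=0$.
Apply the claim to $(k,l-k)$ if $k<l$, and to $(l,k-l)$ if $k>l$. Either way it gives
$$
w(l)=(1-p(l))\,w(k).
$$
Hence $w(k)=w(k_0)=\pm1$ for all these $k$.

So on the residue class of $k_0$, the function $f$ takes one value throughout the
interval $(0,n-i)$ and the other value throughout $(i,n)$. The endpoints are multiples
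of $d$, so the intervals cannot overlap, and $i\ge n/2>b$. Also $\pi>n-i$, since
otherwise $f$ would be constant on this class throughout $(0,n)$.
\end{proof}

We can now produce the common factor.

\begin{theorem}\label{factor}
If $\alpha\sim\alpha'$ are ribbons and $\alpha'\notin\{\alpha,\alpha^*\}$, then there
are ribbons $\delta\sim\delta'$ and $\epsilon$, with $|\epsilon|>1$, such that
$\alpha=\delta\circ\epsilon$ and $\delta'\circ\epsilon\in\{\alpha',(\alpha')^*\}$.
\end{theorem}

\begin{proof}
Keep the notation above, with $\alpha'$ reversed if necessary. By Lemma~\ref{good}
there is a largest good integer; call it $d$. The elements of $B$ between $0$ and $n$
are at most $n-b\le n-d$, so $d$ divides them. Hence $d$ divides $n=b+(n-b)$ and every
element of $B$. Since $n-b>b\geq d$, we have $b\le n-2d$.

For $k<n-d$ outside $d\ZZ$, \eqref{R} becomes
$$
0=\sum_{j<k,\ j\in d\ZZ}\bigl(f(k)-f(k-j)\bigr)R_j\,u_{k-j}(f').
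$$
By (P2), the $u_{k-j}(f')$ here are distinct indeterminates over a ring containing the
$R_j$. So $f(k)=f(k-j)$ whenever $j<k$ and $R_j\ne0$, and likewise for $g$. Thus,
outside $d\ZZ$, each $j\le n-2d$ with $R_j\ne0$ is a period of $f$ on the interval
$(0,n-d)$ and, by reflection, on $(d,n)$. Any two points of $(0,n)\setminus d\ZZ$ at
distance $j$ lie together in one of these intervals, so $j$ is a $d$-period.

In particular $\pi(d)\le b$. If $\pi(d)\ge2d$, then $\pi(d)$ would be good by (P1),
contrary to the choice of $d$. So $\pi(d)=d$. By \eqref{steps},
$\alpha=\delta\circ\epsilon$ and $\alpha'=\delta'\circ\epsilon$ with $|\epsilon|=d$.
Finally, send $h_{kd}$ to $h_k$ and all other generators of $\Lambda$ to $0$. By
\eqref{macmahon} this takes $s_\alpha$ to $\pm s_\delta$ and $s_{\alpha'}$ to
$\pm s_{\delta'}$. Skew Schur functions are nonzero sums of monomials, so
$s_\delta=s_{\delta'}$.
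\end{proof}

\section{Classification of ribbons}\label{classification}

We close by recovering the criterion of \cite[Theorem 4.1]{BTW}.

\begin{corollary}
Ribbons $\alpha,\alpha'$ are skew-equivalent exactly when there are factorizations
$\alpha=\beta_1\circ\dots\circ\beta_k$ and $\alpha'=\gamma_1\circ\dots\circ\gamma_k$
with $\gamma_i\in\{\beta_i,\beta_i^*\}$ for all $i$.
\end{corollary}

\begin{proof}
Given such factorizations, \eqref{chain} shows that $\phi_\alpha=\phi_{\alpha'}$, and we
evaluate at $h_1$. The converse follows from Theorem~\ref{factor} by induction on
$|\alpha|$, since $(\delta'\circ\epsilon)^*=(\delta')^*\circ\epsilon^*$.
\end{proof}

\end{document}
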